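\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}

\title{Local structure of $C^*$-Hopf algebroids}
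\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $N\subset M$ be a unital inclusion of $C^*$-algebras which has finite index
and depth two. If it is an irreducible inclusion of factors then, by a theorem
of Ocneanu proved in \cite{Longo, Szymanski}, $N$ is the algebra of invariants
of a finite dimensional Hopf algebra acting on $M$. Izumi \cite{Izumi} extended
this to simple $C^*$-algebras. Reducible inclusions require weak Hopf algebras
\cite{NSzW, NV, Pal}, and these still suffice when the centres of $N$ and $M$
are finite dimensional \cite{Sz-incl}. For arbitrary centres the relative
commutant $R=N'\cap M$ can be infinite dimensional. The symmetry is then the
bialgebroid $\End({}_NM_N)$ over $R$ of Kadison and Szlach\'anyi \cite{KSz}.
It is a Frobenius Hopf algebroid \cite{BSz}, and the monoidal categories of
modules over such objects were characterized by Szlach\'anyi in \cite{Sz-MM}.
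These results give axioms for the symmetry but do not describe it. In
particular they leave open whether an infinite dimensional base can produce
symmetries which do not come from weak Hopf algebras.

We show that locally it cannot. Write $Z(N)\cap Z(M)=C(X)$. With no assumption
on the centres or on $X$, every point of $X$ has a closed neighbourhood $V$ over
which there is an action of a finite dimensional semisimple weak Hopf algebra
$H$ such that $N_V=M_V^H$ and the basic construction is $M_V\rtimes H$
(Theorem \ref{thm: inclusions}). The Hopf algebroid itself becomes, over $V$,
the smash product $R_V\rtimes H$, and the same holds for every $C^*$-Hopf
algebroid (Theorem \ref{thm: main}). Thus these quantum groupoids are related to
weak Hopf algebras as orbifolds are to finite groups. The algebra $H$ can jump
from point to point, and in general no weak Hopf algebra works over all of $X$.

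Both theorems follow from a statement about the monoidal Morita class, which
applies equally to inclusions of any finite depth. A $C^*$-tensor category
$\C$ with an additive generator and arbitrary unit object is fibred over a
compact space, with multifusion categories $\C_x$ as fibres. The slice theorem
of Section \ref{sec: slices} says that the quotient functor $\C\to\C_x$ has a
monoidal section near $x$, that this section generates $\C$ there, and that its
germ is unique. It is a quantum analogue of the local presentation of tame
stacks as quotients by their stabilizers \cite{AOV}.

The closest earlier work is that of Zito \cite{Zito}. He described the morphism
spaces of a 2-$C^*$-category with non-simple units as Banach bundles, and
attached continuous bundles of finite dimensional Hopf algebras to a class of
depth two arrows. Section \ref{sec: fibres} is close to his analysis. The new
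point is that a single fibre, with its whole monoidal structure, acts on a
neighbourhood, also where the bundles are not locally trivial. The proof
combines two known ideas: the averaging argument behind Ocneanu rigidity
\cite{ENO}, and the method of diminishing defects from the stability theory of
groups \cite{DGLT}. Positivity is used in an essential way, and we make no
claim about Hopf algebroids without a $C^*$-structure.

\section{The fibres of a $C^*$-tensor category} \label{sec: fibres}

All categories and functors are complex linear. A \textit{$C^*$-tensor
category} is a small strict monoidal $C^*$-category with direct sums,
subobjects and conjugates \cite{LR}. The unit object $\one$ is not assumed to
be simple. We abbreviate $a\ot b$ to $ab$, and denote a solution of the
conjugate equations by $r_a\colon\one\to\bar aa$ and
$\bar r_a\colon\one\to a\bar a$.

A \textit{tensor functor} is a $*$-functor $F$ with $F\one\cong\one$, together
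with natural unitaries $J_{a,b}\colon Fa\ot Fb\to F(ab)$ satisfying the
associativity axiom. A unit constraint then exists uniquely
\cite[\S 2.4]{EGNO}, and it is unitary. Isomorphisms of tensor functors are
unitary monoidal natural transformations. We write $a\prec b$ if $a$ is a
direct summand of a finite multiple of $b$. A functor $F$ is \textit{dominant}
if every object of its target is $\prec Fa$ for some $a$.

\begin{defi}
A $C^*$-tensor category $\C$ is called finite if it has an object $g$, called a
generator, such that $a\prec g$ for all objects $a$. It is called multifusion if
it is finite and $\End\one$ is finite dimensional. The centre of $\C$ is the
commutative $C^*$-algebra
\[
\{z\in\End\one\mid z\ot 1_a=1_a\ot z\text{ for all }a\}=C(X).
\]
\end{defi}

Splitting its unit, we can view a multifusion category $\F$ as a
2-$C^*$-category with simple units. By \cite{LR} it is semisimple with finite
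dimensional morphism spaces. We fix a set $\Irr\F$ of representatives of its
finitely many classes of simple objects.

For a closed set $V\subset X$ let $I_V\subset C(X)$ be the ideal of functions
vanishing on $V$. The spaces $I_V\,\C(a,b)$ are closed by Cohen's factorization
theorem, and they form a $*$-ideal for composition and tensor product. Dividing
by this ideal and adjoining the ranges of projections we obtain a $C^*$-tensor
category $\C_V$. For $W\subset V$ there are strict tensor functors
$\C\to\C_V\to\C_W$, whose effect we indicate by subscripts. The category
$\C_x:=\C_{\{x\}}$ is the \textit{fibre} at $x$. The space $X$ and the linear
monoidal categories $\C_x$ depend only on the linear monoidal structure of $\C$.

Neighbourhoods are always closed. To shrink a neighbourhood $V$ of $x$ means to
replace it with a smaller one and to restrict all data accordingly.

\begin{lem} \label{lem: lift}
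Let $V$ be a neighbourhood of $x$ and let $b,b'$ be objects of $\C_V$.
\begin{enumerate}
\item For $f\colon b\to b'$ we have $\|f_x\|=\inf_W\|f_W\|$, where $W\subset V$
runs through the neighbourhoods of $x$.
\item Any object of $\C_x$ lifts to $\C_V$ after shrinking $V$.
\item Any unitary $b_x\to b'_x$ lifts to a unitary $b\to b'$ after shrinking
$V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The restriction functors are contractive. Conversely, if $\|f_x\|<t$ then
$\|f-zf'\|<t$ for some $f'$ and some $z$ vanishing at $x$, and $z$ is
uniformly small on small $W$.

(2) The object is the range of a projection in some $\End a_x$. Lift the
projection to a selfadjoint $f\in\End a$. By (1) we have
$\|(f^2-f)_V\|<1/4$ for small $V$. Functional calculus then turns $f_V$ into a
projection with the same value at $x$.

(3) Take any lift $f$. By (1), $f^*f$ and $ff^*$ are invertible after shrinking
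$V$. Then $f(f^*f)^{-1/2}$ is a unitary lift.
\end{proof}

The algebra $\End\one$ can be larger than the centre, so the following is not a
formality.

\begin{pro} \label{pro: fibres}
If $\C$ is finite then every fibre $\C_x$ is a multifusion category with centre
$\CC$. For a generator $g$ the function $x\mapsto\dim\End g_x$ is bounded.
\end{pro}
\begin{proof}
Write $\End\one=C(\Omega)$. For an object $a$ consider the positive map
\[
\phi_a\colon\End a\to C(\Omega),\qquad \phi_a(f)=r_a^*(1_{\bar a}\ot f)r_a.
\]
It satisfies the Pimsner--Popa inequality (\cite{LR}, and \cite[\S 1]{Zito} for
non-simple units)
\begin{equation} \label{PP}
f\le\|\bar r_a\|^2\,1_a\ot\phi_a(f)\qquad\text{for } f\ge 0 .
\end{equation}
The morphisms $z\ot 1_a\ot w$ with $z,w\in C(\Omega)$ generate a commutative
$C^*$-subalgebra $C(\Gamma_a)$ of $\End a$, where
$\Gamma_a\subset\Omega\times\Omega$ is closed. For $\omega\in\Omega$ let
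$\mu^a_\omega$ be the measure $z\mapsto\phi_a(z\ot 1_a)(\omega)$ on $\Omega$.
Its total mass is at most $\|r_a\|^2$.

Since $\phi_a(z\ot 1_a\ot w)=\phi_a(z\ot 1_a)w$, the value of $\phi_a$ on the
image of a function $f\in C(\Omega\times\Omega)$ is
$\omega\mapsto\int f(\omega',\omega)\,d\mu^a_\omega(\omega')$. Hence
$\mu^a_\omega$ is carried by the set
$\Gamma_a(\omega)=\{\omega'\mid(\omega',\omega)\in\Gamma_a\}$. Conversely let
$\omega'\in\Gamma_a(\omega)$. For $f=z\ot 1_a$ with $z\ge0$ both sides of
\eqref{PP} belong to $C(\Gamma_a)$. Evaluating them at $(\omega',\omega)$ we get
$z(\omega')\le\|\bar r_a\|^2\int z\,d\mu^a_\omega$, so $\omega'$ is an atom of
mass at least $\|\bar r_a\|^{-2}$. Therefore $\Gamma_a(\omega)$ is exactly the
support of $\mu^a_\omega$, and it has at most
$\lambda_a:=\|r_a\|^2\|\bar r_a\|^2$ points.

For the solution $r_{ab}=(1_{\bar b}\ot r_a\ot 1_b)r_b$ we have
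$\mu^{ab}_\omega=\int\mu^a_{\omega'}\,d\mu^b_\omega(\omega')$. So $\Gamma_{ab}$
is the composite of the relations $\Gamma_a$ and $\Gamma_b$. Transposition is a
bounded linear bijection $\End a\to\End\bar a$ sending $z\ot 1_a\ot w$ to
$w\ot 1_{\bar a}\ot z$, so $\Gamma_{\bar a}$ is the opposite of $\Gamma_a$.
Finally $\Gamma_\one$ is the diagonal, and $\Gamma_a\subset\Gamma_g$ for all
$a$. It follows that $\Gamma_g$ is a closed equivalence relation whose classes
have at most $\lambda_g$ points.

The quotient of a compact Hausdorff space by a closed equivalence relation is
Hausdorff. The centre of $\C$ consists of the functions which are constant on
the classes, hence $X=\Omega/\Gamma_g$. So $\End\one_x$ is the algebra of
functions on the finite class $x$. As $g_x$ is a generator, $\C_x$ is
multifusion. If $p\ne0$ is a projection in the centre of $\C_x$ then
\[
p(\omega)\,\mu^g_\omega(\Omega)=\int p\,d\mu^g_\omega>0
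\qquad\text{for all }\omega\in x,
\]
so $p=1$.

By \eqref{PP}, each nonzero projection $p\in\End g_x$ satisfies
$\sum_{\omega\in x}\phi_g(p)(\omega)\ge\|\bar r_g\|^{-2}$. For $p=1$ this sum
is at most $\lambda_g\|r_g\|^2$. Thus $g_x$ has length at most $\lambda_g^2$,
and $\dim\End g_x\le\lambda_g^4$.
\end{proof}

\section{Almost monoidal functors} \label{sec: almost}

In this section $\F$ is a fixed multifusion category and $\D$ is any strict
monoidal $C^*$-category. We consider pairs $\langle F,J\rangle$ consisting of a
$*$-functor $F\colon\F\to\D$ with $F\one\cong\one$ and of natural unitaries
$J_{a,b}\colon Fa\ot Fb\to F(ab)$ which need not be associative.

\subsection{Cochains}
An \textit{$n$-cochain} is a family
$\varphi_{a_1,\dots,a_n}\in\End F(a_1\cdots a_n)$ which is natural in each
$a_i\in\F$. Its values on the finitely many tuples from $\Irr\F$ can be
prescribed arbitrarily, and all other values are direct sums of these. So the
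supremum norm of a cochain is attained on such tuples. The same remarks apply
to $J$ and to natural transformations between functors on $\F$.

For $f\colon Fa\to Fa'$ and $f'\colon Fb\to Fb'$ put
$f\bt f'=J_{a',b'}(f\ot f')J_{a,b}^*$. The coboundary of an $n$-cochain is
$d\varphi=\sum_{i=0}^{n+1}(-1)^i\partial_i\varphi$, where the values of the
$\partial_i\varphi$ at $a_1,\dots,a_{n+1}$ are
\begin{align*}
\partial_0\varphi&=1\bt\varphi_{a_2,\dots,a_{n+1}},\\
\partial_i\varphi&=\varphi_{a_1,\dots,a_ia_{i+1},\dots,a_{n+1}}
\qquad(1\le i\le n),\\
\partial_{n+1}\varphi&=\varphi_{a_1,\dots,a_n}\bt 1 .
\end{align*}
Clearly $d(\varphi^*)=(d\varphi)^*$. For associative $J$ this is the
Davydov--Yetter complex of $F$. The next lemma is Ocneanu's vanishing theorem
\cite[Theorem 2.27]{ENO}; see \cite{FGSW} for abelian targets. We need it for a
target which is neither semisimple nor abelian, so we give the proof.

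\begin{lem} \label{lem: vanishing}
If $J$ is associative then every $n$-cochain $\varphi$ with $n\ge1$ and
$d\varphi=0$ is a coboundary.
\end{lem}
\begin{proof}
The objects of $\F$, with morphism spaces $\D(Fa,Fb)$ and product $\bt$, form a
strict monoidal category into which $\F$ maps by a strict monoidal functor. We
work in this category, omit $F$, and write $\ot$ for $\bt$.

For $v\in\Irr\F$ take a standard solution, $\|r_v\|^2=\|\bar r_v\|^2=d_v$. For
an endomorphism $f$ of $bv$ put
$\Tr_v f=(1_b\ot\bar r_v^*)(f\ot 1_{\bar v})(1_b\ot\bar r_v)$. We claim that
every family $\psi_c\in\End(bc)$ which is natural in $c\in\F$ satisfies
\begin{equation} \label{slide}
\sum_v d_v\Tr_v(\psi_{av})=\sum_u d_u\Tr_u(\psi_u)\ot 1_a ,
\end{equation}
both sums being over $\Irr\F$.

Let $\alpha$ run through a basis of $\F(u,av)$ consisting of isometries with
orthogonal ranges. Define $\beta_\alpha\in\F(\bar v,\bar ua)$ by Frobenius
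reciprocity:
\[
(1_a\ot\bar r_v^*)(\alpha\ot 1_{\bar v})
=(\bar r_u^*\ot 1_a)(1_u\ot\beta_\alpha).
\]
For standard solutions Frobenius reciprocity preserves the inner product
$\tr(f^*f')$, where $\tr$ is the trace on $\F$ with $\tr 1_v=d_v$ \cite{LR}.
So the $\sqrt{d_v/d_u}\,\beta_\alpha$ are isometries with orthogonal ranges
which form a basis of $\F(\bar v,\bar ua)$. Hence
$\sum_{v,\alpha}d_v\,\beta_\alpha\beta_\alpha^*=d_u1_{\bar ua}$ for each $u$.
By naturality
$\psi_{av}=\sum_{u,\alpha}(1_b\ot\alpha)\psi_u(1_b\ot\alpha^*)$, and therefore
\[
\Tr_v(\psi_{av})=\sum_{u,\alpha}(1_b\ot\bar r_u^*\ot 1_a)
(\psi_u\ot\beta_\alpha\beta_\alpha^*)(1_b\ot\bar r_u\ot 1_a).
\]
Multiplying by $d_v$ and summing over $v$ we obtain \eqref{slide}.

The element $D=\sum_vd_v\,\bar r_v^*\bar r_v$ of $\End\one$ is invertible. By
\eqref{slide} with $b=\one$ and $\psi=1$, it satisfies $1_a\ot D=D\ot 1_a$.
Define a map $h$ from $m$-cochains to $(m-1)$-cochains by
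\[
(h\varphi)_{a_1,\dots,a_{m-1}}=\sum_vd_v\Tr_v(\varphi_{a_1,\dots,a_{m-1},v}).
\]
On $n$-cochains we have $h\partial_i=\partial_ih$, by inspection for $i<n$ and
by \eqref{slide} for $i=n$, while $h\partial_{n+1}\varphi=\varphi\ot D$. Thus
$hd\varphi=dh\varphi+(-1)^{n+1}\varphi\ot D$. If $d\varphi=0$ this gives
$\varphi=(-1)^nd(h\varphi\ot D^{-1})$.
\end{proof}

\subsection{Correcting the defect}
The failure of associativity is measured by the unitary 3-cochain
\[
\Phi_{a,b,c}=J_{a,bc}(1\ot J_{b,c})(J_{a,b}\ot 1)^*J_{ab,c}^* .
\]
We call $\|\Phi-1\|$ the \textit{defect} of $J$. The five bracketings of four
letters give five unitaries
$Fa_1\ot\dots\ot Fa_4\to F(a_1\cdots a_4)$. The quotients of adjacent ones are
the $\partial_i\Phi$, so
\begin{equation} \label{pentagon}
(\partial_0\Phi)(\partial_2\Phi)(\partial_4\Phi)
=(\partial_3\Phi)(\partial_1\Phi).
\end{equation}
If $u$ is a unitary 2-cochain then the 3-cochain belonging to $uJ$ is
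\begin{equation} \label{twist}
(\partial_2u)(\partial_0u)\,\Phi\,(\partial_3u)^*(\partial_1u)^* .
\end{equation}
In both formulas the $\partial_i$ are formed with $J$.

\begin{pro} \label{pro: correct}
There is a constant $K\ge1$, depending only on $\F$, with the following
properties.
\begin{enumerate}
\item If $\langle F,J\rangle$ has defect $\delta\le1/K$ then there is an
associative $J'$ on $F$ with $\|J'-J\|\le2K\delta$.
\item If $J$ and $J'$ are associative and $\|J'-J\|\le1/K$ then the tensor
functors $\langle F,J\rangle$ and $\langle F,J'\rangle$ are isomorphic.
\end{enumerate}
\end{pro}
\begin{proof}
(1) It suffices to find $K$ such that any $J$ of defect $\delta\le1/K$ can be
moved by at most $K\delta$ so that its defect becomes at most $\delta/2$.
Repeating this step produces a Cauchy sequence whose limit is the required
$J'$.

Suppose that there is no such $K$. For $K=n$ choose a counterexample
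$\langle F_n,J_n\rangle$ with target $\D_n$, 3-cochain $\Phi_n$ and defect
$0<\delta_n\le1/n$. Let $\D_\infty$ be the monoidal $C^*$-category whose
objects are the sequences of objects of the $\D_n$, and whose morphisms are the
bounded sequences of morphisms modulo those tending to $0$ in norm. The
sequences $(F_n)$ and $(J_n)$ define a pair with target $\D_\infty$. It is
associative because $\delta_n\to0$.

The cochains $\varphi_n=(\Phi_n-1)/\delta_n$ have norm $1$. Unitarity of
$\Phi_n$ gives $\|\varphi_n+\varphi_n^*\|\le\delta_n$, and \eqref{pentagon}
gives $\|d\varphi_n\|=O(\delta_n)$. So $(\varphi_n)$ defines a skew-adjoint
3-cochain $\varphi$ in $\D_\infty$ with $d\varphi=0$. By Lemma
\ref{lem: vanishing} we have $\varphi=-d\psi$, and we may replace $\psi$ with
its skew-adjoint part. Lifting the values of $\psi$ on pairs from $\Irr\F$ we
obtain a bounded sequence of skew-adjoint 2-cochains $\psi_n$ such that
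$\|\varphi_n+d\psi_n\|\to0$.

Put $u_n=\exp(\delta_n\psi_n)$. By \eqref{twist} the 3-cochain of $u_nJ_n$ is
\[
1+\delta_n(\varphi_n+d\psi_n)+O(\delta_n^2)=1+o(\delta_n),
\]
while $\|u_nJ_n-J_n\|\le\delta_n\sup_k\|\psi_k\|$. For large $n$ this
contradicts the choice of $J_n$.

(2) Put $\delta=\|J'-J\|$. A unitary 1-cochain $t$ is an isomorphism from
$\langle F,J'\rangle$ to $\langle F,t\cdot J'\rangle$, where
$(t\cdot J')_{a,b}=t_{ab}J'_{a,b}(t_a\ot t_b)^*$. It suffices to find $K$ such
that for $\delta\le1/K$ there is a $t$ with $\|t-1\|\le K\delta$ and
$\|t\cdot J'-J\|\le\delta/2$. The product of the successive $t$ then converges
to an isomorphism.

As before, take a sequence of counterexamples, and form $\D_\infty$ and the
coboundaries using the $J_n$. Write $J'_n=(1+\delta_n\varphi_n)J_n$. Since
$J_n$ and $J_n'$ are associative, \eqref{twist} gives
$\|d\varphi_n\|=O(\delta_n)$. So $(\varphi_n)$ defines a skew-adjoint 2-cocycle
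in $\D_\infty$. By Lemma \ref{lem: vanishing} there is a bounded sequence of
skew-adjoint 1-cochains $\psi_n$ with $\|\varphi_n-d\psi_n\|\to0$. For
$t_n=\exp(\delta_n\psi_n)$ we get
\[
t_n\cdot J'_n=\bigl(1+\delta_n(\varphi_n-d\psi_n)+O(\delta_n^2)\bigr)J_n,
\]
which is again a contradiction. Finally take the larger of the two constants.
\end{proof}

\section{Slices} \label{sec: slices}

Let $\C$ be a $C^*$-tensor category with centre $C(X)$. For a functor $s$ into
$\C_V$ and a point $y\in V$ we write $s_y$ for its composite with $\C_V\to\C_y$.
The first result does not require $\C$ to be finite.

\begin{pro} \label{pro: lifting}
Let $\F$ be a multifusion category and $t\colon\F\to\C_x$ a tensor functor. Then
there are a neighbourhood $V$ of $x$ and a tensor functor $s\colon\F\to\C_V$
with $s_x\cong t$. Any two such functors become isomorphic after shrinking $V$.
\end{pro}
\begin{proof}
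By Lemma \ref{lem: lift} (2) the objects $tv$, $v\in\Irr\F$, lift to objects
$\hat v$ of some $\C_V$. The formula $Fa=\bigoplus_v\F(v,a)\ot\hat v$ defines a
$*$-functor $F\colon\F\to\C_V$ such that $F_x$ is unitarily naturally
isomorphic to $t$. Transporting the monoidal structure of $t$ we may assume that
$t=\langle F_x,J^t\rangle$.

By Lemma \ref{lem: lift} (3), after shrinking $V$ we have $F\one\cong\one$, and
the finitely many unitaries $J^t_{u,v}$ with $u,v\in\Irr\F$ lift to unitaries
$J_{u,v}$. Extend these to a natural family $J$. Then $J_x=J^t$ has defect $0$.
By Lemma \ref{lem: lift} (1) we can shrink $V$ until the defect of $J$ is at
most $1/(2K^2)$. Proposition \ref{pro: correct} (1) gives a tensor functor
$s=\langle F,J'\rangle$ with $\|J'-J\|\le1/K$. In particular
$\|J'_x-J^t\|\le1/K$, so $s_x\cong t$ by Proposition \ref{pro: correct} (2).

Now let $s$ and $s'$ be two lifts. After shrinking $V$, the components at simple
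objects of an isomorphism $s_x\cong s'_x$ lift to unitaries, and these define a
unitary natural transformation from $s$ to $s'$. Transporting structure along it
we may assume that $s$ and $s'$ have the same underlying functor and that their
monoidal structures agree at $x$. On a small neighbourhood the two structures
have distance at most $1/K$, and Proposition \ref{pro: correct} (2) applies.
\end{proof}

\begin{thm}[Slice theorem] \label{thm: slice}
Let $\C$ be a finite $C^*$-tensor category and $x\in X$. There are a
neighbourhood $V$ of $x$ and a dominant tensor functor
\[
s\colon\C_x\to\C_V
\]
from the multifusion category $\C_x$, together with an isomorphism of tensor
functors $\kappa\colon s_x\to\mathrm{id}$. The functor $s$ is unique up to
isomorphism and shrinking of $V$. For any given object $a$ of $\C$, after
shrinking $V$ there is a unitary $s(a_x)\to a_V$ which lifts $\kappa_{a_x}$.
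\end{thm}
\begin{proof}
By Proposition \ref{pro: fibres} we can apply Proposition \ref{pro: lifting} to
the identity functor of $\C_x$. The last assertion is Lemma
\ref{lem: lift} (3). Applied to a generator $g$ it gives $s(g_x)\cong g_V$.
Since $g_V$ is a generator of $\C_V$, the functor $s$ is dominant.
\end{proof}

We call $s$ a \textit{slice} at $x$. It determines how the fibres vary near $x$.

\begin{cor} \label{cor: strata}
Let $\C$ be finite with generator $g$, and put $n(y)=\dim\End g_y$. Let
$s\colon\C_x\to\C_V$ be a slice with $s(g_x)\cong g_V$.
\begin{enumerate}
\item For $y\in V$ the tensor functor $s_y\colon\C_x\to\C_y$ is faithful and
dominant. We have $n(y)\ge n(x)$, with equality if and only if $s_y$ is an
equivalence.
\item If $n(y)=n(x)$ for all $y$ in a closed set $W\subset V$ then $\C$ is
trivial over $W$. That is, the maps
$C(W)\ot\C_x(a,b)\to\C_W((sa)_W,(sb)_W)$ are bijective.
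\item $\C$ is locally trivial over a dense open subset of $X$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $v$ be a simple object of $\C_x$. There are unique simple summands
$e,e'$ of $\one$ with $v\cong eve'$, and $e\prec v\bar v$, $e'\prec\bar vv$. So
$s_y$ annihilates either all or none of $v,e,e'$. Hence the projection onto the
sum of the annihilated summands of $\one$ is central. It is not $1$, so it is
$0$ by Proposition \ref{pro: fibres}. Thus $s_y$ annihilates no simple object
and is faithful. It maps a generator to a generator, and the remaining
assertions follow.

(2) The map $C(W)\ot\End g_x\to\End g_W$ is a $C(W)$-linear $*$-homomorphism
which is bijective on every fibre. So it is injective, and its range is closed.
The range is dense by Lemma \ref{lem: lift} (1) and a partition of unity.
Bijectivity passes from $g_x$ to the summands of its multiples.

(3) By Proposition \ref{pro: fibres}, $n$ attains a maximum on any nonempty open
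set. By (1) it is constant near a point where that maximum is attained, and (2)
applies there.
\end{proof}

\section{Hopf algebroids and inclusions} \label{sec: Hgd}

\subsection{Objects of depth two}
An object $\iota$ of a $C^*$-tensor category has \textit{depth two} if
$\iota\bar\iota\iota\prec\iota$. The object $\theta=\iota\bar\iota$ is a monoid
with unit $\eta=\bar r_\iota$ and multiplication
$m=1_\iota\ot r_\iota^*\ot 1_{\bar\iota}$. Tensoring the depth two condition
with $\bar\iota$ we see that
\begin{equation} \label{D2}
\theta\theta\prec\theta\quad\text{as right $\theta$-modules.}
\end{equation}
Everything we need from this condition is contained in one lemma.

\begin{lem} \label{lem: base change}
Let $s\colon\F\to\D$ be a strong monoidal functor of additive linear monoidal
categories, and let $\theta$ be a monoid in $\F$ satisfying \eqref{D2}. Put
$H=\End\theta$, and let $L=\Hom(\one,\theta)$ with the product $m(l\ot l')$.
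Then for every object $c$ of $\D$ the map
\[
\D(c,s\theta)\ot_LH\to\D(c\ot s\theta,s\theta),\qquad
f\ot h\mapsto m(f\ot sh),
\]
is bijective. Here $l\cdot h=m(l\ot h)$ and $f\cdot l=m(f\ot sl)$.
\end{lem}
\begin{proof}
For a right $\theta$-module $P$ in $\F$ consider the map
\begin{align*}
\Hom_{s\theta}(c\ot s\theta,s\theta)\ot_{\End_\theta\theta}
\Hom_\theta(P,\theta)&\to\Hom_{s\theta}(c\ot sP,s\theta),\\
f\ot k&\mapsto f\circ(1_c\ot sk).
\end{align*}
It is natural and additive in $P$, and bijective for $P=\theta$. By \eqref{D2}
it is bijective for $P=\theta\theta$. The universal property of free modules
identifies the four spaces, in this case, with $\D(c,s\theta)$, $L$, $H$ and
$\D(c\ot s\theta,s\theta)$, and identifies the map with the one in the
statement.
\end{proof}

Let $\iota$ have depth two, and put $A=\End\theta$ and
$R=\Hom(\one,\theta)\cong\End\iota$. For $s=\mathrm{id}$ and $c=\theta$ the
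lemma says that $A\ot_RA\cong\Hom(\theta\theta,\theta)$. This makes $A$ a left
bialgebroid over $R$. Its source and target maps send $\rho$ to
$m(\rho\ot1)$ and $m(1\ot\rho)$, and its comultiplication and counit are
determined by
\begin{equation} \label{coproduct}
\alpha\circ m=m\circ(\alpha_{(1)}\ot\alpha_{(2)}),\qquad
\eps(\alpha)=\alpha\circ\eta .
\end{equation}
Taking adjoints, $\langle\theta,m^*,\eta^*\rangle$ satisfies the strongness
condition of \cite{Sz-MM}, and $A$ is also a right bialgebroid. By \cite{BSz},
see also \cite[\S 5]{Sz-MM}, these structures make $A$ a Frobenius Hopf
algebroid.

\begin{defi}
A $C^*$-Hopf algebroid is the Frobenius Hopf algebroid
$A=\End(\iota\bar\iota)$ of a depth two object $\iota$ of a finite $C^*$-tensor
category.
\end{defi}

This covers every depth two arrow $\iota$ of a 2-$C^*$-category with
conjugates. Indeed, treat the source and the target of $\iota$ as distinct
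objects and let undefined composites be zero. Then $\iota$ and $\bar\iota$
generate a finite $C^*$-tensor category with generator
$\one\oplus\iota\oplus\bar\iota\oplus\iota\bar\iota\oplus\bar\iota\iota$.

On the other hand, a generator $g$ of a finite category $\C$ has depth two. For
$\iota=g$ the functor $\Hom(\theta,-)$ is a monoidal equivalence from $\C$ to
the finitely generated projective right $A$-modules \cite[\S 5]{Sz-MM}. In this
case the space $X$ and the fibres $\C_x$ are invariants of the monoidal Morita
class of $A$.

\subsection{The local structure theorem}
For a closed set $V\subset X$ the $C^*$-Hopf algebroid of $\iota_V$ is
$A_V=A/I_VA$, with base $R_V=R/I_VR$. By Proposition \ref{pro: fibres}, $A_x$
and $R_x$ are finite dimensional $C^*$-algebras. A Hopf algebroid whose base is
a finite dimensional semisimple complex algebra is a weak Hopf algebra, once a
separable Frobenius structure on the base is chosen
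\cite{Sz-Siena, Schauenburg}. So $A_x$ is a finite dimensional semisimple weak
Hopf algebra. We continue to write its comultiplication in the bialgebroid
form.

\begin{thm} \label{thm: main}
Let $A$ be a $C^*$-Hopf algebroid with base $R$, let $x\in X$, and let $H=A_x$
be the weak Hopf algebra at $x$, with base $L=R_x$. For a suitable neighbourhood
$V$ of $x$ the quotient map $A_V\to H$ has a section $j\colon H\to A_V$ which is
a map of left bialgebroids. It makes $R_V$ an $H$-module algebra by
$h\triangleright\rho=j(h)\circ\rho$, and
\[
R_V\ot_LH\to A_V,\qquad \rho\ot h\mapsto m(\rho\ot j(h)),
\]
is bijective. Under this map $A_V$ becomes the smash product $R_V\rtimes H$:
\begin{align*}
(\rho\ot h)(\rho'\ot h')&=\rho\,(h_{(1)}\triangleright\rho')\ot h_{(2)}h',\\
\Delta(\rho\ot h)&=(\rho\ot h_{(1)})\ot_{R_V}(1\ot h_{(2)}),\\
\eps(\rho\ot h)&=\rho\,(h\triangleright1).
\end{align*}
\end{thm}
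\begin{proof}
Take a slice $s$ and a unitary $w\colon s(\iota_x)\to\iota_V$ lifting
$\kappa_{\iota_x}$. We suppress the monoidal structure of $s$. The morphisms
$s(\bar r_x)$ and $s(r_x^*)$ exhibit $s(\bar\iota_x)$ as a dual of
$s(\iota_x)$. By uniqueness of duals there is a unique isomorphism
$\bar w\colon s(\bar\iota_x)\to\bar\iota_V$ such that
\[
(w\ot\bar w)\,s(\bar r_x)=\bar r_V,\qquad r_V^*(\bar w\ot w)=s(r_x^*).
\]
Since $\kappa$ is monoidal and natural, the same uniqueness gives
$\bar w_x=\kappa_{\bar\iota_x}$. Hence
\begin{equation} \label{monoid iso}
w\ot\bar w\colon s(\theta_x)\to\theta_V
\end{equation}
is an isomorphism of monoids which lifts $\kappa_{\theta_x}$.

Identify the two monoids by \eqref{monoid iso}. Then $s$ defines algebra maps
$j\colon H\to A_V$ and $L\to R_V$. They are sections of the quotient maps by
naturality of $\kappa$. They intertwine source, target, comultiplication and
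counit, because $s$ preserves $m$, $\eta$ and the equations \eqref{coproduct}.

Bijectivity is Lemma \ref{lem: base change} for the slice $s$ and $c=\one$. The
module algebra property and the three formulas follow from
$j(h)\circ m=m\circ(j(h_{(1)})\ot j(h_{(2)}))$ and the monoid axioms. For
instance
\[
j(h)\circ m(\rho'\ot j(h'))
=m\bigl((h_{(1)}\triangleright\rho')\ot j(h_{(2)}h')\bigr),
\]
which gives the formula for the product.
\end{proof}

When $H$ is a Hopf algebra, bialgebroids of this form are the quantum
transformation groupoids of Lu \cite{Lu} and Brzezi\'nski and Militaru
\cite{BM}.

\subsection{Inclusions}
Let $N\subset M$ be a unital inclusion of $C^*$-algebras with a conditional
expectation $E\colon M\to N$ of finite index in the sense of Watatani
\cite{Watatani}. Put $B=N\oplus M$. We use the $C^*$-correspondences over $B$
which are unital left modules and finitely generated projective right modules.
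Their interior tensor product is the algebraic one, and all bimodule maps
between them are adjointable.

The correspondences $\iota={}_NM_M$ and $\bar\iota={}_MM_N$, the latter with
inner product $E(y^*y')$, are conjugate \cite{KPW}. Here $\bar r$ is the
inclusion $N\to M$ and $r^*$ is the multiplication $M\ot_NM\to M$. So the monoid
$\theta$ is the $N$-ring $M$. Let $\C$ be the $C^*$-tensor category generated by
$\iota$ and $\bar\iota$, made strict. We have $\End\one=Z(N)\oplus Z(M)$, and
the centre of $\C$ is
\[
Z(N)\cap Z(M)=C(X).
\]
The inclusion has \textit{finite depth} if $\C$ is finite, and \textit{depth
two} if $\iota$ has depth two. Put $N_V=N/I_VN$ and $M_V=M/I_VM$. As $E$ is
$C(X)$-linear, $N_V$ is a subalgebra of $M_V$.

\begin{thm} \label{thm: inclusions}
Let $N\subset M$ be a unital inclusion of $C^*$-algebras of finite index and
finite depth. Every $x\in X$ has a neighbourhood $V$ with the following
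properties.
\begin{enumerate}
\item The multifusion category $\C_x$ acts on $N_V\oplus M_V$. That is, there is
a tensor functor $\sigma$ from $\C_x$ to the correspondences over
$N_V\oplus M_V$. Moreover $M_V\cong\sigma(\theta_x)$ as $N_V$-rings.
\item If the inclusion has depth two then $M_V$ is a module algebra over the
finite dimensional semisimple weak Hopf algebra $H=\End\theta_x$, and
\[
M_V^H=N_V,\qquad M_V\rtimes H\cong\End\bigl((M_V)_{N_V}\bigr).
\]
The action respects the involution: for each $h\in H$ there is $h^\natural\in H$
with $(h\triangleright y)^*=h^\natural\triangleright y^*$ for all $y\in M_V$.
\end{enumerate}
The same holds for all smaller neighbourhoods.
\end{thm}
\begin{proof}
(1) The algebra $C(X)$ acts centrally on all correspondences in $\C$. Therefore
$a\mapsto a/I_Va$ is a tensor functor from $\C$ to the correspondences over
$B_V=N_V\oplus M_V$. It annihilates $I_V\,\C(a,b)$, and projections split in
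its target, so it factors through $\C_V$. Let $\sigma$ be its composite with a
slice for which $s(\iota_x)\cong\iota_V$. The isomorphism \eqref{monoid iso},
whose construction did not use depth two, identifies $\sigma(\theta_x)$ with
$M_V$. All these data can be restricted to smaller neighbourhoods.

(2) Put $h\triangleright y=\sigma(h)(y)$. By \eqref{coproduct} this makes $M_V$
an $H$-module algebra. Apply Lemma \ref{lem: base change} to $\sigma$, regarded
as a functor into all algebraic $B_V$-bimodules, and to $c=N_V\ot_\CC N_V$. The
bimodule maps $c\to M_V$ are the elements of $M_V$. The bimodule maps
$c\ot_{B_V}M_V\to M_V$ are the right $N_V$-linear endomorphisms of $M_V$. So the
canonical map
\[
M_V\rtimes H=M_V\ot_LH\to\End\bigl((M_V)_{N_V}\bigr),\qquad
y\ot h\mapsto\{y'\mapsto y\,(h\triangleright y')\},
\]
is bijective.

An element $y$ is invariant if $h\triangleright y=(h\triangleright1)y$ for all
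$h\in H$. The elements of $N_V$ are invariant since $H$ acts by bimodule maps.
Conversely let $e=\eta_x\eta_x^*\in H$, which is the class of $E$. It factors
through $\eta_x$ and satisfies $e\eta_x=\eta_x$. Hence
$e\triangleright M_V\subset N_V$ and $e\triangleright1=1$. So an invariant $y$
equals $e\triangleright y$ and belongs to $N_V$.

Finally, transport the inner product of $\sigma(\bar\iota_x)$ to $M_V$ by
$\bar w$. Since the left action of $M_V$ is a $*$-representation, this inner
product has the form $E'(y^*y')$ with $E'(y)=\langle1,y\rangle$. As $w$ is
unitary, it is also the inner product of $\sigma(\theta_x)$. So
$E'=\sigma(\eta_x^*)$, and $\sigma(h^*)$ is the adjoint of $\sigma(h)$. The
pairing $\eta_x^*m_x$ exhibits $\theta_x$ as its own dual, so we can define
$h^\natural\in H$ by
$\eta_x^*m_x(h^\natural\ot1)=\eta_x^*m_x(1\ot h^*)$. Applying $\sigma$ we obtain
\[
E'\bigl((h^\natural\triangleright y^*)\,y'\bigr)
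=E'\bigl(y^*(h^*\triangleright y')\bigr)
=E'\bigl((h\triangleright y)^*y'\bigr)
\]
for all $y'\in M_V$. This proves the last assertion.
\end{proof}

\begin{cor}
If $N\subset M$ has finite index and depth two, and $X$ is totally
disconnected, then a single finite dimensional semisimple weak Hopf algebra $H$
acts on $M$ with $M^H=N$ and $M\rtimes H\cong\End(M_N)$.
\end{cor}
\begin{proof}
Cover $X$ by finitely many clopen sets as in Theorem \ref{thm: inclusions}. The
actions are $C(X)$-linear, so they can be cut down by projections of $C(X)$, and
we may assume that the sets are disjoint. Take the direct sum of the
corresponding weak Hopf algebras.
\end{proof}

\section{Examples}

\subsection{Finite transformation groups}
Let a finite group $G$ act on a compact space $Y$, and let $\C$ be the category
of equivariant Hermitian vector bundles. It is finite, with generator
$Y\times\CC G$, and $X=Y/G$. The fibre at the orbit of $y$ is $\Rep G_y$, where
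$G_y$ is the stabilizer. The slice extends a representation of $G_y$ to a flat
bundle over a tube $G\times_{G_y}U$ around the orbit. The functors of Corollary
\ref{cor: strata} (1) are the restrictions to the stabilizers of the points of
$U$.

\subsection{Jumping fibres}
Let $t\colon\F\to\G$ be a dominant tensor functor between multifusion categories
with simple units. Take the objects of $\F$, and as morphisms $a\to b$ take the
continuous paths $f\colon[0,1]\to\G(ta,tb)$ with $f(0)\in t\F(a,b)$. Adjoining
subobjects we obtain a finite $C^*$-tensor category with centre $C[0,1]$. Its
fibre is $\F$ at $0$ and $\G$ at every other point. The constant paths form a
slice at $0$ with $s_y=t$ for $y>0$. So every such functor occurs in Corollary
\ref{cor: strata} (1), and local triviality can fail outside a dense open set.

\subsection{An inclusion without a global weak Hopf algebra}
Let $X$ be the complex projective plane and $W=\Oo\oplus\Oo(1)$. Let $N=C(X)$,
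and let $M$ be the algebra of continuous sections of the bundle $\End W$. The
normalized trace is an expectation of finite index. The inclusion has depth two
because $N$ is central and $M$ is a finitely generated projective $N$-module.

Suppose that a finite dimensional weak Hopf algebra $H$, with base $L$, acts on
$M$ so that the canonical map $M\ot_LH\to\End(M_N)$ is bijective. As $L$ is
semisimple, the left $M$-module $M\ot_LH$ is a direct sum of modules $Mp$ with
$p\in M$ idempotent. The functor $U\mapsto\Hom(U,W)$ is an anti-equivalence from
vector bundles to finitely generated projective left $M$-modules. It sends $pW$
to $Mp$ and $W\ot\End W$ to $\End(M_N)$. So $W\ot\End W$ is a direct sum of
direct summands of $W$.

The Chern classes show that a line bundle which is a summand of $W$ is $\Oo$ or
$\Oo(1)$. Hence $W\ot\End W$ is a sum of line bundles $\Oo(k_i)$ with
$k_i\in\{0,1\}$, and therefore $\sum k_i=\sum k_i^2$. These two numbers are
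determined by the Chern character. But
\[
W\ot\End W\cong\Oo(-1)\oplus\Oo^{3}\oplus\Oo(1)^{3}\oplus\Oo(2),
\]
for which they are $4$ and $8$. So the passage to a neighbourhood in Theorem
\ref{thm: inclusions} (2) cannot be avoided.

\subsection{Infinite fibres}
Let $\C$ consist of the $\ZZ^3$-graded Hermitian vector bundles of finite rank
over $[0,1]$. Give it the associator whose value at $y$ is the cocycle
$\omega_y(a,b,c)=\exp(2\pi i\,y\,a_1b_2c_3)$, and make it strict. The fibres are
semisimple but have infinitely many simple objects. By Lemma
\ref{lem: lift} (3), a monoidal section at $x$ would give, for all $y$ near $x$,
a tensor functor $\C_x\to\C_y$ preserving the degrees of the three generating
objects, and hence all degrees. Then $\omega_x$ and $\omega_y$ would be
cohomologous, which is false when $0<|x-y|<1$. So Theorem \ref{thm: slice} does
not extend from finite categories to finitely generated ones.

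\end{document}
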